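\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Starvation under SSTF scheduling]{Starvation under shortest-seek-time-first scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a disk arm on $[0,1]$ that always serves the nearest of $n$ pending requests, each served request being replaced by a uniformly placed one. We show that, as $n\to\infty$, the arm follows the periodic motion of the elevator algorithm. Its mean seek distance is asymptotic to $2/(3n)$, and the waiting time $W$ of a request satisfies $\P(W>xn)\to(1-x/3)^2$ for $x\le3$. We then determine the probability of starvation. For an integer $k\ge1$ and $3k<x<3k+3$,
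\[
\P(W>xn)=\exp\Big(-(k+o(1))\frac{(\ln n)^2}{4\ln 2}\Big).
\]
The proof rests on the fact that the arm can abandon a sweep only along a chain of recent requests whose distances grow at most geometrically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shortest-seek-time-first (SSTF) is the rule that sends a disk arm to the nearest pending request. Denning \cite{Denning} pointed out in 1967 that it may neglect distant requests for a long time, a defect now called \emph{starvation}. He proposed instead the elevator rule SCAN, which sweeps the disk back and forth. SCAN can be analysed exactly \cite{CH}, while the study of SSTF has relied on approximations and simulation \cite{TP,Hofri}. In queueing theory the rule is known as the \emph{greedy server}. Coffman and Gilbert \cite{CG} found in simulations that under heavy load it resembles a server with a fixed route; see also Litvak and Adan \cite{LA}, who analysed the rule on a carousel. Rigorous results for systems with arrivals concern light traffic \cite{KS}, stability of discrete models \cite{FL}, transience on the real line \cite{FRS}, and stability on the circle, which was proved by Rolla and Sidoravicius \cite{RS}. A survey of the subject and its open problems is \cite{RFK}.

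\subsection{The model and the main result}
We keep the queue length fixed at $n\ge2$ and measure time in services. Let $(U_i)_{i\in\Z}$ be independent and uniform on $[0,1]$. Request $i$ arrives at time $i$ at position $U_i$, and we call $i$ its \emph{label}. At time $t$ the arm is at $X_t$, and a set $P_t$ of $n$ requests is pending. In \emph{step} $t$ the arm moves from $X_{t-1}$ to the nearest request of $P_{t-1}$, with ties broken to the left. This request is served and removed, its position is $X_t$, and request $t$ is added to form $P_t$.

The system has a unique stationary regime, which it reaches from any initial state (Lemma~\ref{lem:stat}). We work in that regime. Request $i$ is served at step $i+W_i$, and we write $W=W_0$.

There are three basic questions about long queues. How far does the arm travel per request? Does it really move like the elevator? How likely is a request to starve? To our knowledge the literature has no rigorous answer to any of them. The obstacle is that the pending requests are far from uniform, since their distribution is shaped by the past path of the arm.

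We answer all three. Let $\varphi$ be the function of period $3$ given by
\[
\varphi(t)=\sqrt{2t/3},\qquad \varphi(t+3/2)=1-\sqrt{2t/3},\qquad 0\le t\le 3/2,
\]
and set
\[
\Lambda_n=\frac{(\ln n)^2}{4\ln2}.
\]

\begin{theorem}\label{th:main}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The process $(X_{\lfloor nt\rfloor})_{t\in\R}$ converges in distribution, locally uniformly, to $(\varphi(t+\Theta))_{t\in\R}$, where $\Theta$ is uniform on $[0,3]$. Moreover,
\[
\E|X_1-X_0|\sim\frac{2}{3n}.
\]
\item[(b)] If $0\le x\le 3$, then $\P(W>xn)\to(1-x/3)^2$.
\item[(c)] If $k\ge1$ is an integer and $3k<x<3k+3$, then
\[
\ln\P(W>xn)=-k\Lambda_n+O(\ln n\,\ln\ln n).
\]
\end{itemize}
\end{theorem}

The limits in (a) and (b) are those given by a fluid calculation for the elevator. Part (c) measures how SSTF differs from it. A round trip takes about $3n$ steps, and each round trip that a request misses costs a factor of about $e^{-\Lambda_n}$.

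\subsection{Outline of the proof of Theorem \ref{th:main}}
When the arm retreats from a pending request, its distance to that request can at most double in one step. This observation is standard for nearest-neighbour rules. It implies that an arm which abandons a sweep must find a request at every dyadic distance behind it. That region has just been cleared, and it contains a request at distance about $2^j/n$ with probability about $4^j/n$. The product of these probabilities over $4^j<n$ is about $e^{-\Lambda_n}$.

In Section~\ref{sec:runs} we cut the path into runs and pauses. We show that each abandoned run leaves a pattern in the sequence $(U_i)$ whose definition does not involve the arm. A first moment bound then controls these runs. In Section~\ref{sec:operator} we describe one run by a monotone affine operator. It can be viewed as the mean operator of a critical branching process whose types are positions, in the spirit of Resing's treatment of polling systems \cite{Resing}. The calculation is a relative of the snowplough argument for replacement selection \cite[Section~5.4.1]{Knuth}. In Section~\ref{sec:main} we prove the theorem. We borrow two ideas from \cite{FRS,RS}: the profile of last visit times, and leaving the positions of pending requests unrevealed. The versions that we need are proved below.

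Our arguments use the fixed queue length, and the fact that on a line the arm cannot pass a request without serving it. At $x=3,6,9,\dots$ we do not determine the rate of decay.

\section{Run structure of the arm}\label{sec:runs}

Apart from Lemma~\ref{lem:stat}, all statements are for sufficiently large $n$. Error terms are deterministic and may depend on parameters that are held fixed. We put $\ell=(\ln n)^3$ and $\cF_t=\sigma(U_i:i\le t)$. For an interval $I\subset[0,1]$ of length $|I|$, let
\[
N(I;u,v)=\#\{i:\ u<i\le v,\ U_i\in I\}.
\]

\begin{lemma}\label{lem:stat}
There is a stationary version of the system whose state at time $t$ is $\cF_t$-measurable. The system started from any state and driven by the same arrivals almost surely agrees with it from some time on.
\end{lemma}

\begin{proof}
Let $A=[0,1/4)$ and $B=(3/4,1]$. Suppose that four consecutive groups of $n+1$ arrivals fall in $A$, $B$, $A$, $B$ respectively. Only $n$ requests can be pending, so some request of each group is served by the end of that group. During the first two groups the arm therefore crosses from $A$ to $B$, and clears the middle of the disk. From then on it leaves $A$ or $B$ only when that zone is empty.

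It follows that the arm is in $B$ at the end of the second group. At the end of the third, the arm and all pending requests are in $A$. The next $n$ steps serve these requests, and the step after that serves the leftmost request in $B$. The resulting state depends only on the fourth group. Almost surely such blocks occur infinitely often in both directions of time, which proves the lemma.
\end{proof}

Note that $X_t$ is $\cF_{t-1}$-measurable, and so is independent of $U_t$. We discard the null event on which two positions coincide or a tie occurs. The arm never jumps over a pending request, so
\begin{equation}\label{eq:cross}
\text{if $i\le u\le v$ and $U_i$ lies between $X_u$ and $X_v$, then $i\notin P_v$.}
\end{equation}
In particular, a request stays on one side of the arm while it is pending. We first need a crude bound on waiting times.

\begin{lemma}\label{lem:crude}
There is $c>0$ such that $\P(W>t)\le2e^{-ct/n^2}$ for all $t\ge0$.
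\end{lemma}

\begin{proof}
Let $T=400n^2$ and $\rho=1/(100n)$. Condition on $\cF_u$, and suppose that request $0$ is pending at time $u$, at position $z$. It suffices to show that it is served by time $u+2T+n$ with probability at least $1/2$. By symmetry assume $X_u<z$. If $z\le1/2$, then it is served by the time $n$ further requests have arrived in $(1/2,1]$, and the claim is clear.

For $z>1/2$ put $I=[z-\rho,z)$ and $I'=(z-\rho/2,z)$. With probability $1-o(1)$,
\[
N([0,1/4];u,u+T)\ge n\qquad\text{and}\qquad N(I';u+T,u+2T)\ge n.
\]
The expected number of $t\in(u,u+2T+n]$ with $X_t\in I$ is at most $n+(2T+n)\rho\le10n$. Hence, with probability at least $1-10n\rho=9/10$, none of these $t$ has $U_t\in I$.

Suppose that all these events occur and that request $0$ is pending at time $u+2T$. Then the arm has visited $[0,1/4]$, and later $I'$, say at time $v$. No request has arrived in $I$ since the arm last entered $I$. By \eqref{eq:cross}, no request in $[z-\rho,X_v]$ is pending at time $v$. As $z-X_v<\rho/2$, the next step goes right. The same holds at the following steps, so request $0$ is served by time $v+n$.
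\end{proof}

Let $\cR$ be the event that both of the following hold:
\begin{itemize}
\item every request that is pending at some time in $[-2n^4,2n^4]$ has waiting time at most $n^3$;
\item for all intervals $I$ and all integers $-2n^4\le u<v\le2n^4$,
\begin{equation}\label{eq:disc}
|N(I;u,v)-\mu|\le\sqrt{\ell\mu}+\ell,\qquad\text{where }\mu=(v-u)|I|.
\end{equation}
\end{itemize}
Apply Bernstein's inequality to the intervals with endpoints in $n^{-5}\Z$, and approximate other intervals by these from inside and outside. Together with Lemma~\ref{lem:crude} and a union bound, this gives a constant $c>0$ such that
\begin{equation}\label{eq:R}
\P(\cR^c)\le e^{-c\ell}.
\end{equation}
This is negligible even on the scale of Theorem~\ref{th:main}(c). On $\cR$ we have
\begin{equation}\label{eq:count}
\mu/2-2\ell\le N(I;u,v)\le2\mu+2\ell.
\end{equation}

Suppose that an interval $Y$ contains $p$ requests of $P_u$ and that $X_{u+1},\dots,X_{u+S}\in Y$. Then at most $p$ of the corresponding $S$ arrivals fall outside $Y$. On $\cR$ it follows that
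\begin{equation}\label{eq:confine}
(1-|Y|)\,S\le2p+8\ell.\qquad\text{In particular, $S\le5n$ if $|Y|\le1/2$.}
\end{equation}

We now decompose the path. The decomposition depends on a time $a$ and a distance $r$, for which we use two choices:
\[
\text{\emph{coarse}: } a=\lfloor n/\ln n\rfloor,\ r=n^{-1/2};\qquad
\text{\emph{fine}: } a=\lfloor n^{3/5}\rfloor,\ r=n^{-11/20}.
\]
In both cases $\ell/a=o(r)$, $r=o(a/n)$ and $a=o(n)$. The results of this section and the next hold for both choices.

\begin{definition}\label{def:runs}
Put $s_0=-n^4$. Given $s_m\le n^4$, consider the smallest interval containing $X_{s_m-a},\dots,X_{s_m}$. If its length is at least $r$, call it $Y_m$ and say that $Y_m$ is \emph{wide}. Otherwise let $Y_m=[X_{s_m}-r,X_{s_m}+r]\cap[0,1]$. In either case, if run $m$ was a complete right (left) run, extend $Y_m$ to the endpoint $1$ (respectively $0$).

Let $b_{m+1}$ be the first time after $s_m$ at which the arm is outside $Y_m$. The steps strictly between $s_m$ and $b_{m+1}$ form a \emph{pause}. \emph{Run} $m+1$ begins with step $b_{m+1}$. It is a right or a left run according to the side on which the arm leaves $Y_m$.

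For a right run put $M_t=\max_{b_{m+1}\le u\le t}X_u$, and call $t$ a \emph{record} if $X_t=M_t$. The run ends at the first time $t=s_{m+1}\ge b_{m+1}$ at which one of the following occurs:
\begin{itemize}
\item no request of $P_t$ lies to the right of $X_t$, in which case the run is \emph{complete};
\item $X_t\le M_t-r$, in which case it is \emph{broken}.
\end{itemize}
Left runs are treated symmetrically.
\end{definition}

\begin{lemma}\label{lem:basic}
Assume $\cR$, and let run $m+1$ be a right run.
\begin{itemize}
\item[(i)] For $t$ in the run, $X_u\le M_t$ whenever $s_m-a\le u\le t$. Also $X_u<X_{b_{m+1}}-r$ for some $u\in[s_m-a,s_m]$.
\item[(ii)] If the run is complete, it ends at a record within $5\ell/a$ of $1$, and the next run is a left run.
\item[(iii)] If $Y_m$ is wide, every request of $P_{s_m}$ in $Y_m$ has label greater than $s_m-a$.
\item[(iv)] The run has at most $16n$ steps, and the pause before it has at most $n^3$.
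\item[(v)] If step $t$ of the run goes left and serves a request $i$ with $U_i\ge M_t-r$, then $i>s_m-a$ and $U_i<X_i\le M_t$.
\end{itemize}
The symmetric statements hold for left runs.
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition. A request to the right of the arm at a record stays pending until the next record. So a run can be completed only at a record $t$. At that time $N((X_t,1];t-a,t)=0$ by (i), and \eqref{eq:count} gives $1-X_t\le5\ell/a$. Since $1\in Y_{m+1}$, part (ii) follows. Part (iii) follows from \eqref{eq:cross}, because the extension of $Y_m$ contains no request of $P_{s_m}$.

Before the last step of the run, and while $M_t$ lies in a given third of $[0,1]$, the arm stays in an interval of length $1/3+r$. So \eqref{eq:confine} bounds the run by $15n+1$ steps. If $Y_m$ is wide, then by (iii) some request outside it is pending, and this request is served within $n^3$ steps. Otherwise $|Y_m|\le1/2$ and \eqref{eq:confine} applies. This proves (iv).

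In (v), the point $U_i$ lies between $M_t$ and the position $X_u$ from the second part of (i). Thus $i>u$ by \eqref{eq:cross}, and so $X_i\le M_t$. The request is served from the right, so $X_i>U_i$.
\end{proof}

\begin{definition}
Let $h=\lfloor\log_2(ra/(5\ell))\rfloor$. A \emph{ladder} is a sequence of distinct labels $i_0,\dots,i_{h-1}$ in $[-2n^4,2n^4]$ such that
\[
|i_j-i_0|\le50\,\ell\,2^j\quad\text{and}\quad|U_{i_j}-U_{i_0}|\le10\,\ell\,2^j/a\qquad\text{for }1\le j<h.
\]
\end{definition}

\begin{proposition}\label{prop:ladder}
Assume $\cR$. Suppose that run $m+1$ is a broken right run, and that its maximum $z$ is attained at time $t$. Then the run serves all the requests of some ladder after time $t$. Each of these requests has label greater than $s_m-a$, and the arm stays in $[z-r,z]$ from its arrival until its service. The symmetric statement holds for left runs.
\end{proposition}

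\begin{proof}
Let $t'$ be the last time before $t$ with $X_{t'}>z$, or $-\infty$ if there is none. By Lemma~\ref{lem:basic}(i), $t'<s_m-a$. Put
\[
A=\min(t-t',2n^3)\ge a,\qquad g=5\ell/A,\qquad w=z+g.
\]
Some request of $P_t$ lies in $(z,w]$. If $w\le1$, this holds because $N((z,w];t-A,t)>0$ by \eqref{eq:count}, and none of these arrivals has been served. If $w>1$, it holds because the run is not complete at time $t$.

This request stays pending until the end of the run. Hence every step $v\in(t,s_{m+1}]$ has length at most $w-X_{v-1}$, and so
\[
w-X_v\le2(w-X_{v-1}).
\]
Over these steps $w-X_v$ goes from $g$ to at least $g+r$. For $0\le j<h$ we have $2^{j+1}g\le r$. Let $v_j$ be the first time after $t$ with $w-X_{v_j}>2^jg$, and let $i_j$ be the request served at that time. Then $w-U_{i_j}\le2^{j+1}g$. In particular $v_0<v_1<\cdots$, so the $i_j$ are distinct, and
\[
|U_{i_j}-U_{i_0}|\le2^{j+1}g\le10\ell2^j/a.
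\]

It remains to locate the labels. Put $I_j=[w-2^{j+1}g,z]\subset[z-r,z]$. Let $u_j$ be the last time before $t$ at which the arm is to the left of $I_j$. By Lemma~\ref{lem:basic}(i), $u_j\ge s_m-a$ and the arm is in $I_j$ throughout $(u_j,v_j]$. Since $U_{i_j}$ lies between $X_{u_j}$ and $X_t$, \eqref{eq:cross} gives $i_j\in(u_j,v_j]$. These time intervals increase with $j$, so $|i_j-i_0|\le S$, where $S=v_j-u_j$.

Every request served during $(u_j,v_j]$ has label greater than $t-A$. If $A=t-t'$, this is because the arm crosses $I_j$ between times $t'$ and $u_j$. If $A=2n^3$, it is because $t-u_j\le5n$ by \eqref{eq:confine} and waiting times are at most $n^3$. Therefore
\[
S\le N(I_j;t-A,v_j)\le2\cdot2^{j+1}g\,(A+S)+2\ell\le20\ell2^j+S/2+2\ell.
\]
Thus $S\le44\ell2^j$.
\end{proof}

\begin{proposition}\label{prop:rare}
For the coarse parameters and fixed $k\ge1$, the probability that there are $k$ disjoint ladders is at most $\exp(-k\Lambda_n+O(\ln n\ln\ln n))$. For the fine parameters, the probability that there is a ladder is at most $\exp(-c(\ln n)^2)$ for some $c>0$.
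\end{proposition}

\begin{proof}
The positions of distinct labels are independent. So the expected number of $k$-tuples of disjoint ladders is at most $Q^k$, where
\[
Q=5n^4\prod_{j=1}^{h-1}\big(100\ell2^j\big)\big(20\ell2^j/a\big)
=5n^4\,(2000\ell^2/a)^{h-1}\,2^{h(h-1)}.
\]
Write $h=\kappa\log_2n+O(\ln\ln n)$ and $\ln a=\alpha\ln n+O(\ln\ln n)$. Then
\[
\ln Q=-\kappa(\alpha-\kappa)\frac{(\ln n)^2}{\ln2}+O(\ln n\ln\ln n).
\]
The pair $(\kappa,\alpha)$ is $(1/2,1)$ in the coarse case and $(1/20,3/5)$ in the fine case.
\end{proof}

\section{The mean operator of a sweep}\label{sec:operator}

For a bounded measurable function $f$ on $[0,1]$, let $\Phi_+f$ be the solution $g$ of
\begin{equation}\label{eq:phi}
g(y)=1+\int_0^yg(u)\,du+\int_y^1f(u)\,du.
\end{equation}
Let $\Phi_-$ be the operator obtained from $\Phi_+$ by the reflection $y\mapsto1-y$. One should think of $f(y)$ as the time of the last visit to $y$, and of $g(y)$ as the time at which the next sweep passes $y$, both in units of $n$. The passage times of $\varphi$ are
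\[
\theta_j(y)=\begin{cases}\frac32j+\frac32y^2&\text{for even }j,\\[2pt] \frac32j+\frac32(1-y)^2&\text{for odd }j.\end{cases}
\]
Even indices correspond to rightward sweeps. Note that $\theta_{j-1}\le\theta_j$. We write $\operatorname{osc}f=\sup f-\inf f$.

\begin{lemma}\label{lem:phi}
For every constant $c$, the function $c+\theta_j$ equals $\Phi_+(c+\theta_{j-1})$ if $j$ is even, and $\Phi_-(c+\theta_{j-1})$ if $j$ is odd. Moreover,
\[
\sup(\Phi_\pm f-\Phi_\pm\tilde f)\le e\int_0^1(f-\tilde f)_+,\qquad
\operatorname{osc}(\Phi_\pm f-\Phi_\pm\tilde f)\le(1-e^{-1})\operatorname{osc}(f-\tilde f).
\]
\end{lemma}

\begin{proof}
The first claim is checked by substitution in \eqref{eq:phi}. Solving that equation gives
\[
\Phi_+f(y)=e^y+\int_0^1G(y,u)f(u)\,du,\qquad G(y,u)=e^y\big(1-e^{-u}\mathbf 1_{\{u\le y\}}\big).
\]
We have $\int_0^1G(y,u)\,du=1$ and $1-e^{-u}\le G(y,u)\le e$. The upper bound on $G$ gives the first inequality. The lower bound does not depend on $y$ and has integral $e^{-1}$, which gives the second.
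\end{proof}

For the rest of this section we assume $\cR$. We must exclude states in which most requests are very old and packed near an endpoint. Call a time $s$ \emph{$C$-fresh} if all labels in $P_s$ exceed $s-Cn$.

\begin{lemma}\label{lem:fresh}
\begin{itemize}
\item[(i)] Fix an integer $C\ge1$. If $s_m$ is $C$-fresh, then the next pause has $O(a)$ steps and $s_{m+1}\le s_m+17n$. In particular $s_{m+1}$ is $(C+17)$-fresh.
\item[(ii)] If runs $m$, $m+1$ and $m+2$ are complete, then $s_{m+1}$ or $s_{m+2}$ is $120$-fresh.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The interval $Y_m$ contains at most $a$ requests of $P_{s_m}$. If it is wide, this is Lemma~\ref{lem:basic}(iii). Otherwise \eqref{eq:count} bounds their number by $4Cnr+2\ell\le a$. Applying \eqref{eq:count} to the other requests gives $n-a\le2Cn(1-|Y_m|)+4\ell$, so $1-|Y_m|\ge1/(3C)$. Now use \eqref{eq:confine} and Lemma~\ref{lem:basic}(iv).

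(ii) Say that the three runs go left, right and left. By completeness and \eqref{eq:cross}, all labels in $P_{s_{m+1}}$ exceed $s_m$. If $|Y_m|\le49/50$, then \eqref{eq:confine} and Lemma~\ref{lem:basic}(iv) give $s_{m+1}-s_m\le120n$, so $s_{m+1}$ is $120$-fresh. In the same way, $s_{m+2}$ is $120$-fresh if $|Y_{m+1}|\le49/50$.

Suppose that both intervals are longer than $49/50$. Then both are wide. The number of pending requests in $Y_m$ does not increase during the pause, so it is at most $a$ when the pause ends. The other requests pending at that time lie to the right of $Y_m$, and run $m+1$ serves them. Hence all but $a$ requests of $P_{s_{m+1}}$ arrived in the last $16n$ steps. Also, all but $a$ of them lie outside $Y_{m+1}$, in an interval of length at most $1/50$. By \eqref{eq:count}, $n-2a\le32n/50+2\ell$, a contradiction.
\end{proof}

Fix $C$ and a $C$-fresh time $s$, which we call the \emph{base}. For $t\ge s$, let $n\lambda_t(y)$ be the larger of $s-Cn$ and the last step $u\le t$ such that $y$ lies between $X_{u-1}$ and $X_u$. By \eqref{eq:cross},
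\[
P_t=\{i\in(s-Cn,t]:\ i\ge n\lambda_t(U_i)\}.
\]
The function $\lambda_t$ is monotone on each side of $X_t$. If $t-s=O(n)$, its total variation is $O(1)$. Cut $[0,1]$ into $\lfloor n^{1/4}\rfloor$ equal intervals, bound $\lambda_t$ on each by its extreme values, and apply \eqref{eq:disc}. Since $|P_t|=n$, we obtain
\begin{equation}\label{eq:mass}
\frac tn=1+\int_0^1\lambda_t(y)\,dy+o(1).
\end{equation}
As $\lambda_t$ is nondecreasing in $t$, any $o(n)$ steps change it by $o(1)$ in $L^1$.

For a right run $m$, let $n\tau_m(y)$ be the smaller of $s_m$ and the first $t\ge b_m$ with $X_t\ge y$. Define $\tau_m$ symmetrically for a left run. On $[0,1]$ the function $\tau_m$ is monotone, with minimum $b_m/n$ and maximum $s_m/n$.

\begin{proposition}\label{prop:run}
Suppose that $0\le s_m-s=O(n)$. Let $\Phi$ be $\Phi_+$ or $\Phi_-$ according to the direction of run $m+1$. Then
\[
\sup(\tau_{m+1}-\Phi\lambda_{s_m})\le o(1)\qquad\text{and}\qquad\int_0^1(\lambda_{s_{m+1}}-\tau_{m+1})_+=o(1).
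\]
If runs $m$ and $m+1$ are complete, then
\[
\|\tau_{m+1}-\Phi\lambda_{s_m}\|_\infty=o(1)\qquad\text{and}\qquad\|\lambda_{s_{m+1}}-\tau_{m+1}\|_1=o(1).
\]
\end{proposition}

\begin{proof}
Assume that the run goes right, and write $\tau=\tau_{m+1}$. By Lemma~\ref{lem:fresh}(i), $b_{m+1}=s_m+o(n)$. If the run reaches $y+r$ and then returns to $[0,y]$, it is broken. Hence
\begin{equation}\label{eq:shift}
\lambda_t(y)\le\tau(y+r)\qquad\text{for }s_m\le t<s_{m+1}\text{ and }y\in[0,1].
\end{equation}
By monotonicity, $\int_0^1(\tau(y+r)-\tau(y))\,dy=O(r)$. The last step of the run changes $\lambda$ by $o(1)$ in $L^1$. This proves the second assertion.

Next we show that, uniformly in $y$,
\begin{equation}\label{eq:sub}
\tau(y)\le1+\int_0^y\tau+\int_y^1\lambda_{s_m}+o(1).
\end{equation}
If $n\tau(y)=b_{m+1}$, this follows from \eqref{eq:mass} at time $s_m$, since $\lambda_{s_m}\le\tau$. Otherwise take $t=n\tau(y)-1$. Then $\lambda_t=\lambda_{s_m}$ on $[y,1]$, and \eqref{eq:sub} follows from \eqref{eq:mass} and \eqref{eq:shift}. Subtracting \eqref{eq:phi} and using Gronwall's inequality gives the first assertion.

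Now let both runs be complete, and take $t=n\tau(y)$. By Lemma~\ref{lem:basic}(ii), $X_{s_m}=o(1)$ and $X_t\ge y-o(1)$. We have $\lambda_t\ge\tau-o(1)$ on $[X_{s_m},X_t]$, and $\lambda_t\ge\lambda_{s_m}$ everywhere. So \eqref{eq:mass} gives the reverse of \eqref{eq:sub}, and Gronwall's inequality gives the third assertion. The same lower bound on $\lambda_t$, taken at $y=1$, gives the fourth.
\end{proof}

\begin{proposition}\label{prop:periodic}
Fix $\delta>0$. Suppose that runs $1,\dots,m$ are complete and $|s_m|\le n^4/2$. Take the base to be $s_{m-K}$, with $K$ fixed and sufficiently large in terms of $\delta$. Then there is $c\in\R$ such that
\[
\|\tau_m-c-\theta_j\|_\infty\le\delta\qquad\text{and}\qquad\|\lambda_{s_m}-c-\theta_j\|_1\le\delta,
\]
where $j$ is any given index whose parity matches the direction of run $m$. Furthermore, $s_m-s_{m-1}=(3/2+o(1))n$, $|Y_m|\le4a/n$, and the pause after $s_m$ has $O(a^2/n)$ steps.
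\end{proposition}

\begin{proof}
We have $m\ge n/4$ by Lemma~\ref{lem:basic}(iv), and $s_{m-K}$ is $137$-fresh by Lemma~\ref{lem:fresh}. Apply Proposition~\ref{prop:run} and Lemma~\ref{lem:phi} to the next $K$ runs. This gives
\[
\operatorname{osc}(\tau_m-\theta_j)\le139\,(1-e^{-1})^K+o(1),
\]
and the two displayed bounds follow. Since $\delta$ is arbitrary and the pause before run $m$ has $o(n)$ steps, $s_m-s_{m-1}=(3/2+o(1))n$.

Say that run $m$ goes right, and put $M=M_{s_m-a}$. The requests counted by $N((M,1];s_m-a-n,s_m-a)$ are all served in the last $a$ steps of the run. By \eqref{eq:count}, $1-M\le3a/n$. As $Y_m\subset[M-r,1]$, we get $|Y_m|\le4a/n$.

The $a$ requests served in those steps have labels in an interval of length $O(n)$. Since $nr=o(a)$, \eqref{eq:count} shows that $Y_m$ is wide. By Lemma~\ref{lem:basic}(iii), the length $S$ of the next pause satisfies $S\le2|Y_m|(a+S)+2\ell$. Hence $S=O(a^2/n)$.
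\end{proof}

\section{Seek distance and the probability of starvation}\label{sec:main}

\begin{proof}[Proof of Parts (a) and (b) of Theorem~\ref{th:main}]
Use the fine parameters. By \eqref{eq:R} and Propositions~\ref{prop:ladder} and~\ref{prop:rare}, with probability $1-o(n^{-2})$ the event $\cR$ holds and all runs are complete. On this event Proposition~\ref{prop:periodic} applies. During a run the arm is within $r$ of its running extremum, and during a pause it is within $4a/n$ of an endpoint. So on each bounded time interval, $X_{\lfloor nt\rfloor}$ is uniformly within $o(1)$ of a translate of $\varphi$. By stationarity, every subsequential limit law is invariant under time shifts. Hence the limiting phase is uniform.

The phase is determined by the limit path at negative times, so it is asymptotically independent of $U_0$. By \eqref{eq:cross}, $W/n$ converges in distribution to the time that $\varphi(\cdot+\Theta)$ needs to reach an independent uniform point. The visits of $\varphi$ to a point $y$ are separated alternately by times $3y$ and $3(1-y)$. Therefore
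\[
\P(W>xn)\to\int_0^1\frac{(3y-x)_++(3(1-y)-x)_+}{3}\,dy=\Big(1-\frac x3\Big)^2,\qquad0\le x\le3.
\]

Finally, consider the distance travelled in steps $1,\dots,n^2$. On the event above, these steps meet $(2/3+o(1))n$ runs. Each pause contributes $O(a^2/n)\cdot4a/n=O(n^{-1/5})$. Each full run contributes its net displacement $1-o(1)$, plus twice the total length of its backward steps. A backward step has length at most $r$. By Lemma~\ref{lem:basic}(v), it serves a request $i$ with $|U_i-X_i|\le r$ and $|i|=O(n^2)$. For each $i$ the first condition has probability at most $2r$. So the backward steps contribute $O(n^2r^2)=o(n)$ in expectation. The exceptional event contributes $o(1)$. Thus $n^2\,\E|X_1-X_0|=(2/3+o(1))n$.
\end{proof}

For the upper bound in Part (c), we show that a broken run is worth at most one extra round trip.

\begin{proposition}\label{prop:wait}
Fix $k\ge0$ and $\eps>0$. If $\cR$ holds and at most $k$ runs are broken, then $W\le(3k+3+\eps)n$.
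\end{proposition}

\begin{proof}
Any $3k+3$ consecutive runs include three consecutive complete ones. By Lemma~\ref{lem:fresh}, every $s_m$ with $m\ge3k+3$ is $C$-fresh, where $C$ depends only on $k$. Choose $m$ and $p\ge1$ such that
\[
s_m\le0<s_{m+1}\qquad\text{and}\qquad s_{m+p-1}<W\le s_{m+p}.
\]
Then $m\ge n/4$ by Lemma~\ref{lem:basic}(iv). By symmetry assume $U_0>X_0$. Let $k'$ be the number of broken runs among runs $m+1,\dots,m+p-1$. Every right run among these is broken, since request $0$ is pending when it ends.

We match the runs with sweeps of $\varphi$. Let $j_1=0$ if run $m+1$ goes right, and $j_1=1$ otherwise. Let $j_{q+1}$ be the least integer greater than $j_q$ whose parity matches the direction of run $m+q+1$. Each even $j\in[j_1,j_p)$ accounts for a different broken run. Indeed, if $j=j_q$, then run $m+q$ goes right and so is broken. Otherwise $j_q=j-1$ and $j_{q+1}=j+1$ for some $q$. Then run $m+q$ is a left run followed by a left run, so it is broken. Hence $j_p-j_1\le2k'+1$, and $p\le2k+2$.

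Suppose that $c$ and $\delta$ satisfy
\begin{equation}\label{eq:start}
\int_0^1(\lambda_{s_m}-c-\theta_{j_1-1})_+\le\delta.
\end{equation}
We use Proposition~\ref{prop:run}, Lemma~\ref{lem:phi} and the inequality $\theta_{j_q}\le\theta_{j_{q+1}-1}$. By induction on $q\le p$,
\[
\tau_{m+q}\le c+\theta_{j_q}+e^q\delta+o(1),\qquad\int_0^1(\lambda_{s_{m+q}}-c-\theta_{j_q})_+\le e^q\delta+o(1).
\]
Consequently
\begin{equation}\label{eq:W}
W/n\le\max\tau_{m+p}\le c+\tfrac32j_1+3(k'+1)+e^{2k+2}\delta+o(1).
\end{equation}

Suppose that $k'<k$, and take $s_m$ as the base. Since $\lambda_{s_m}\le0$, \eqref{eq:start} holds with $\delta=0$ and $c+\frac32j_1=\frac32$. Then \eqref{eq:W} gives $W/n\le3k+\frac32+o(1)$.

If $k'=k$, then runs $1,\dots,m$ are complete. For any fixed $\delta>0$, Proposition~\ref{prop:periodic} gives \eqref{eq:start} with $c+\frac32j_1\le s_m/n+\delta\le\delta$. Taking $\delta$ small in \eqref{eq:W} finishes the proof.
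\end{proof}

For the lower bound we need the conditional law of the requests behind the arm. Let $P_t^-$ be the set of labels in $P_t$ whose positions are to the left of $X_t$. Let $\cG_t$ be the $\sigma$-field generated by $(X_u,P_u)_{u\le t}$, the set $P_t^-$, and the positions $U_i$ with $i\le t$ and $i\notin P_t^-$. Put $V_{t,t}=X_t$ and
\[
V_{i,t}=\min_{i<u\le t}\big(X_{u-1}-|X_u-X_{u-1}|\big)\qquad\text{for }i<t.
\]

\begin{lemma}\label{lem:hidden}
Given $\cG_t$, the positions $U_i$, $i\in P_t^-$, are independent, and $U_i$ is uniform on $[0,V_{i,t})$.
\end{lemma}

\begin{proof}
Fix a finite nonempty set $B$ of labels not exceeding $t$, and condition on all other positions up to time $t$. Run the system from time $\min B-1$ to time $t$, forbidding it to serve the labels in $B$. If this is impossible, then $P_t^-\ne B$. Otherwise the resulting path does not depend on $(U_i)_{i\in B}$. We have $P_t^-=B$ if and only if this path leaves no other pending request to the left of the arm at time $t$, and $U_i<V_{i,t}$ for all $i\in B$. Here $V_{i,t}$ is computed along this path, which is then the true one. The constraint on $(U_i)_{i\in B}$ is a product of intervals, and the lemma follows.
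\end{proof}

\begin{proposition}\label{prop:lower}
Fix $k\ge1$ and $\eps\in(0,1)$. Then
\[
\P\big(W>(3k+3-2\eps)n\big)\ge\exp\big(-k\Lambda_n-O(\ln n\ln\ln n)\big).
\]
\end{proposition}

\begin{proof}
We place request $0$ very close to $1$, and make the arm turn just before it $k$ times.

Use the fine parameters, with one change to Definition~\ref{def:runs}: \emph{request $0$ is disregarded in deciding whether a run is complete}. Nothing changes before time $0$. Lemma~\ref{lem:basic}(iii) now has request $0$ as a possible exception. The counts in the proofs of Lemmas~\ref{lem:basic} and~\ref{lem:fresh}(i) and of Propositions~\ref{prop:ladder}, \ref{prop:run} and~\ref{prop:periodic} change by at most one, so their conclusions remain valid. We consider only the first $2k+2$ runs that end after time $0$. Taking $K>2k+2$ in Proposition~\ref{prop:periodic}, we therefore need Lemma~\ref{lem:fresh}(ii) only before time $0$.

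Let $s_m$ be the last end of a run before time $0$. Put $\sigma_p=s_{m+2p}$ and $Z=[1-1/(n\ln n),1]$. For $1\le p\le k+1$, let $E_p$ be the event that the following hold.
\begin{itemize}
\item[(E1)] $U_0>1-n^{-2}$, run $m$ goes right, $\sigma_0>-\eps n$, and all runs up to time $\sigma_p$ are complete.
\item[(E2)] $0<\sigma_p\le4pn$, $0\in P_{\sigma_p}$, $X_{\sigma_p}\notin Z$, and $X_{\sigma_p}\ge1-6\ell/n$.
\item[(E3)] For each integer $q\in[20\ell,n^{2/3}]$, at least $q/8$ labels $i\in(\sigma_p-2q,\sigma_p-q]$ belong to $P_{\sigma_p}^-$ and satisfy $V_{i,\sigma_p}\ge1-13\ell q/n$.
\end{itemize}
The decomposition up to time $t$ depends only on the path and on the side of the arm on which each pending request lies. Hence $E_p\cap\{\sigma_p=t\}\in\cG_t$. On $E_{k+1}\cap\cR$, Proposition~\ref{prop:periodic} gives $W>\sigma_{k+1}>(3k+3-2\eps)n$. It remains to bound $\P(E_{k+1})$ from below.

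For a stopping time $u$, let $D(u)$ be the event that
\begin{itemize}
\item no ladder consists of labels in $(u,u+40n]$, and none of these labels has its position in $Z$;
\item $|U_i-X_i|>6\ell/n$ for each of the first $\lfloor n^{4/5}\rfloor$ labels $i>u$ with $X_i\ge1-n^{-1/4}$.
\end{itemize}
Proposition~\ref{prop:rare} and a union bound give $\P(D(u)\mid\cF_u)=1-o(1)$.

\smallskip
\emph{Step 1: a round trip.} Let $0\le p\le k$. Suppose that $\cR$ holds, and that (E1) holds with $p+1$ in place of $p$. Let $u\ge0$ be a time in $[\sigma_p,\sigma_p+n]$ such that step $u+1$ belongs to the left run after $\sigma_p$. Suppose that request $0$ is pending at time $u$, that it is the only pending request in $Z$, and that $D(u)$ occurs. We claim that $E_{p+1}$ occurs.

Write $\sigma=\sigma_{p+1}$. By Proposition~\ref{prop:periodic}, $\sigma=\sigma_0+(3(p+1)+o(1))n$. Request $0$ is not served in the left run, by Lemma~\ref{lem:basic}(i). It is not served in the next pause, which takes place near $0$. Until the right run is complete, some other pending request lies to the right of the arm. That request is outside $Z$, so the arm cannot reach $U_0$. Thus $0\in P_\sigma$ and $X_\sigma\notin Z$.

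When the right run passes $9/10$, it has lasted more than $n$ steps. So by \eqref{eq:count}, at each later record before $\sigma$ there is a pending request within $6\ell/n$ to the right of the arm. For the same reason $X_\sigma\ge1-6\ell/n$. Also by \eqref{eq:count}, only $O(n^{3/4})$ times $i\in(u,\sigma]$ have $X_i\ge1-n^{-1/4}$.

Suppose that the run made a leftward step from a record beyond $1-n^{-1/4}/2$. By Lemma~\ref{lem:basic}(v), this step would serve a request $i>u$ with $|U_i-X_i|\le6\ell/n$ and $X_i\ge1-n^{-1/4}$. This is excluded by $D(u)$. So from the first such record until time $\sigma$, the arm moves right in steps of length at most $6\ell/n$. This takes more than $2n^{2/3}$ steps. For $q$ as in (E3), every label $i\in(\sigma-2q,\sigma-q]$ therefore has $V_{i,\sigma}\ge1-13\ell q/n$. At least $q/4-2\ell\ge q/8$ of these labels have positions in $[0,1/2]$, and those belong to $P_\sigma^-$. This proves the claim.

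\smallskip
\emph{Step 2: the first approach.} Consider the event that run $m$ goes right, $\sigma_0\in(-\eps n,-\eps n/2)$, and no request of $P_{-1}$ lies in $Z$. It belongs to $\cF_{-1}$. Its probability tends to $\eps/6$. Indeed, the phase is asymptotically uniform, and by Proposition~\ref{prop:periodic} and \eqref{eq:cross}, with high probability all labels in $P_{-1}$ exceed $-4n$. Intersect this event with $\{U_0>1-n^{-2}\}$ and $D(0)$. If in addition $\cR$ holds and there is no ladder, then Step 1 applies with $p=u=0$. By \eqref{eq:R} and Proposition~\ref{prop:rare},
\begin{equation}\label{eq:E1}
\P(E_1)\ge n^{-3}.
\end{equation}

\smallskip
\emph{Step 3: the cost of a turn.} Let $1\le p\le k$. We work on $E_p$ and condition on $\cG_\sigma$, where $\sigma=\sigma_p$. Write $z=U_0$. Let $Y$ be the interval of the pause after $\sigma$, and let $b$ be the time at which the arm leaves it. Put $\eta=1/\ln n$, and for $j\in\Z$ define
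\[
d_j=(2-2\eta)^j\ell^3/n,\qquad H_j=[z-(1+\eta)d_j,\ z-d_j].
\]
These intervals are disjoint, and
\begin{equation}\label{eq:ratio}
(1+\eta)d_{j+1}<2d_j.
\end{equation}
Let $j_-$ be the least $j$ with $d_j>z-X_\sigma$, and let $j_+$ be the least $j$ with $d_j\ge n^{-7/20}$. By (E2), $j_-<0$ and $|j_-|=O(\ln\ln n)$. Put $u=\min(b-1,\sigma+\lfloor n^{1/4}\rfloor)$. This is a stopping time, since $X_{t+1}$ is $\cF_t$-measurable. Let $F$ be the event that
\begin{itemize}
\item[(F1)] each of $H_0,\dots,H_{j_+}$ contains a request of $P_\sigma$;
\item[(F2)] $U_{\sigma+i}\in H_{j_-+i}$ for $0\le i<|j_-|$;
\item[(F3)] $U_i<1-n^{-3/10}$ for $\sigma+|j_-|\le i\le u$.
\end{itemize}

For $0\le j\le j_+$ we have $d_j\ge2^j\ell^3/(5n)$. Apply (E3) with $q_j=2^j\lceil20\ell\rceil\le n^{2/3}$. It gives at least $q_j/8$ labels $i\in P_\sigma^-$ with $H_j\subset[0,V_{i,\sigma})$. These sets of labels are disjoint for different $j$, and none contains $\sigma$. By Lemma~\ref{lem:hidden}, the $j$th set has a request in $H_j$ with conditional probability at least
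\[
\tfrac12\min(1,\eta d_jq_j/8)\ge\tfrac12\min(1,4^j/n),
\]
independently for different $j$. The product of these bounds is $\exp(-\Lambda_n-O(\ln n))$.

Given $\cG_\sigma$, the position $U_\sigma$ is uniform on $[0,X_\sigma)$ and later positions are uniform on $[0,1]$, independently of the positions just used. Each of the $O(\ln\ln n)$ conditions in (F2) has probability at least $n^{-2}$. The inequality in (F3) holds up to time $\sigma+\lfloor n^{1/4}\rfloor$ with probability $1-o(1)$. Hence
\begin{equation}\label{eq:F}
\P(E_p\cap F)\ge\exp\big(-\Lambda_n-O(\ln n\ln\ln n)\big)\,\P(E_p).
\end{equation}

\smallskip
\emph{Step 4: the arm turns.} On $E_p\cap F$, choose one request in each of $H_{j_-},\dots,H_{j_+}$, using (F2) for $j<0$ and (F1) for $j\ge0$. At time $\sigma$ no pending request lies between the arm and $z$. By \eqref{eq:ratio} and the choice of $j_-$, the chosen request in $H_{j_-}$ is closer to the arm than $z$ is. So the arm moves left.

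This argument repeats at each step. After $i$ steps the arm has served at most $i$ chosen requests. So the first unserved one has already arrived, and by \eqref{eq:ratio} it is closer than $z$. By (F2) and (F3), the new arrivals fall to the left of the arm. During the arrivals in (F2) the arm is within $2d_0=o(r)$ of $z$, and hence in $Y$. In particular $E_p\cap F\in\cF_u$.

Assume also $\cR$ and $D(u)$. By Proposition~\ref{prop:periodic}, $|Y|\le4n^{-2/5}<d_{j_+}$ and the pause has $O(n^{1/5})$ steps. Thus $u=b-1$, and the arm leaves $Y$ by leftward steps without serving request $0$. At time $u$ this is the only pending request in $Z$.

Suppose that the left run beginning at step $b$ were broken. Let $i$ be a label of the ladder given by Proposition~\ref{prop:ladder}. We cannot have $i\le\sigma$, because $X_\sigma>X_b+r$ by Lemma~\ref{lem:basic}(i) and (ii). The label $i$ is not one of those in (F2), since they are served in the pause. It is not one of those in (F3), since they satisfy $|U_i-X_i|>r$. So all labels of the ladder lie in $(u,u+40n]$, contrary to $D(u)$. Hence the left run is complete. A ladder from the following right run would also have all its labels in $(u,u+40n]$, so that run is complete too.

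Step 1 now shows that $E_p\cap F\cap D(u)\cap\cR\subset E_{p+1}$. By \eqref{eq:F},
\[
\P(E_{p+1})\ge\exp\big(-\Lambda_n-O(\ln n\ln\ln n)\big)\,\P(E_p)-\P(\cR^c).
\]
We iterate this $k$ times, starting from \eqref{eq:E1}. By \eqref{eq:R} the subtracted terms are negligible, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Part (c) of Theorem~\ref{th:main}]
Let $3k<x<3k+3$. The lower bound is Proposition~\ref{prop:lower} with $\eps$ small. For the upper bound use the coarse parameters. By Proposition~\ref{prop:wait}, applied with $k-1$, at least $k$ runs are broken on $\cR\cap\{W>xn\}$. By Proposition~\ref{prop:ladder}, each of them serves the requests of a ladder. These ladders are disjoint, since no request is served twice. Proposition~\ref{prop:rare} and \eqref{eq:R} give
\[
\P(W>xn)\le\exp\big(-k\Lambda_n+O(\ln n\ln\ln n)\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

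\bibitem{CG}
E.~G. Coffman, Jr. and E.~N. Gilbert, \emph{Polling and greedy servers on a line}, Queueing Systems \textbf{2} (1987), 115--145.

\bibitem{CH}
E.~G. Coffman, Jr. and M.~Hofri, \emph{On the expected performance of scanning disks}, SIAM J. Comput. \textbf{11} (1982), 60--70.

\bibitem{Denning}
P.~J. Denning, \emph{Effects of scheduling on file memory operations}, Proc. AFIPS Spring Joint Computer Conference, 1967, pp.~9--21.

\bibitem{FL}
S.~Foss and G.~Last, \emph{Stability of polling systems with exhaustive service policies and state-dependent routing}, Ann. Appl. Probab. \textbf{6} (1996), 116--137.

\bibitem{FRS}
S.~Foss, L.~T. Rolla, and V.~Sidoravicius, \emph{Greedy walk on the real line}, Ann. Probab. \textbf{43} (2015), 1399--1418.

\bibitem{Hofri}
M.~Hofri, \emph{Disk scheduling: FCFS vs. SSTF revisited}, Comm. ACM \textbf{23} (1980), 645--653.

\bibitem{Knuth}
D.~E. Knuth, \emph{The art of computer programming. Vol.~3: Sorting and searching}, second ed., Addison-Wesley, 1998.

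\bibitem{KS}
D.~P. Kroese and V.~Schmidt, \emph{Light-traffic analysis for queues with spatially distributed arrivals}, Math. Oper. Res. \textbf{21} (1996), 135--157.

\bibitem{LA}
N.~Litvak and I.~Adan, \emph{The travel time in carousel systems under the nearest item heuristic}, J. Appl. Probab. \textbf{38} (2001), 45--54.

\bibitem{Resing}
J.~A.~C. Resing, \emph{Polling systems and multitype branching processes}, Queueing Systems \textbf{13} (1993), 409--426.

\bibitem{RFK}
L.~Rojas-Nandayapa, S.~Foss, and D.~P. Kroese, \emph{Stability and performance of greedy server systems: a review and open problems}, Queueing Systems \textbf{68} (2011), 221--227.

\bibitem{RS}
L.~T. Rolla and V.~Sidoravicius, \emph{Stability of the greedy algorithm on the circle}, Comm. Pure Appl. Math. \textbf{70} (2017), 1961--1986.

\bibitem{TP}
T.~J. Teorey and T.~B. Pinkerton, \emph{A comparative analysis of disk scheduling policies}, Comm. ACM \textbf{15} (1972), 177--184.

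\end{thebibliography}

\end{document}
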